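\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Non-Laplacian growth in higher dimensions, mean value identities and Calogero--Moser systems on the light cone}

\vspace{5mm}
Abstract
\end{center}

\begin{quote}
We determine the second-order elliptic equations in $d\ge3$ variables whose solutions obey a mean value formula of finite order on every ball. Loutsenko and Yermolayeva conjectured that these are the algebraic Calogero--Moser equations. The conjecture is false as stated and becomes true when two variables are added: the potentials come from locus configurations in $\C^{d+2}$, restricted to the light cone. We also find all admissible weights and the exact order of the formula. The coefficients are only assumed smooth, and the equation need not be self-adjoint. No further equations appear if the ball is replaced by any other bounded domain.
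\end{quote}

\section{Introduction, porous medium flows with spherical fronts}

A liquid in a medium of permeability $\kappa(x)$ and porosity $\eta(x)$ moves with velocity $-\kappa\nabla P$. The pressure $P$ vanishes on the moving boundary and satisfies $\nabla\cdot\kappa\eta\nabla P=0$ away from the sources. In a homogeneous medium a point source produces a growing ball. In other media the front is distorted, and one can try to restore its shape by adding multipoles to the source.

Loutsenko and Yermolayeva \cite{L,LY} showed that in the plane this succeeds, for discs and for all polynomial domains, in certain media attached to dihedral groups. At the end of \cite{LY} they posed the classification problem in higher dimensions. It asks for all elliptic equations such that the integral of a solution over any ball is a combination of finitely many of its derivatives at the centre. Their conjectured answer is the class of algebraic Calogero--Moser equations, whose potentials have double poles on a locus configuration of hyperplanes \cite{CFV}. They also suggested that the problem is equivalent to a restricted form of Hadamard's problem on Huygens' principle.

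Here we solve this classification problem for all $d\ge3$. The poles may lie on spheres as well as on hyperplanes, and the possible systems of spheres are exactly the locus configurations of a space of dimension $d+2$.

The closest earlier results concern operators intertwined with the Laplacian at all energies, $LT=T\Delta$. Berest and Veselov \cite{BV} proved that their poles lie on non-isotropic hyperplanes. The locus equations are necessary and sufficient for such an intertwining in the rational case \cite{Ch,CFV}; see \cite{BC} for a recent extension. A mean value formula concerns a single energy, and supplies neither an intertwining operator nor analyticity in advance. The case of one sphere occurs in the theory of polyharmonic functions in the ball \cite{BH,LPS}. The conformal group was used to construct Huygens operators in \cite{BW} and Dunkl operators in \cite{So}. For constant coefficients, mean values over general sets were studied in \cite{Z}.

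We borrow three ideas and adapt them to a fixed energy: the zero-residue lemma of \cite{BV}, the positivity argument for Frobenius series of \cite{DG,CFV}, and the degree argument of \cite{Ch} behind Berest's formula for the Baker--Akhiezer function. The versions we need are proved below.

\section{Conservation Laws and Mean Value Identities}\label{s2}

Let $D\subset\R^d$, $d\ge3$, be a connected open set. Let $\cL$ be a second-order operator on $D$ with smooth coefficients, whose principal symbol $a_x(\xi)$ is real and positive definite. Let $\eta$ be a smooth function without zeros. The weight $\eta$ and the lower-order coefficients may be complex.

We say that $(\cL,\eta)$ has the \emph{mean value property of order $N$} if for every $y\in D$ and all small $r$ there is a differential operator $\hat Q=\hat Q_{y,r}$ of order at most $N$ such that
\begin{equation}\label{mv}
\int_{|x-y|<r}\eta\phi\,dx=\hat Q[\phi](y)
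\end{equation}
for all solutions of $\cL\phi=0$ near the closed ball. Taking $\eta\phi$ as the unknown, we may always assume $\eta=1$.

For $\cL=\nabla\cdot\kappa\eta\nabla$ with $\kappa,\eta>0$, this is the condition that a ball can grow from a multipole at any point. Indeed, let $P$ vanish on $|x-y|=r(t)$, and let $-\cL P$ be the distribution $\phi\mapsto\hat q[\phi](y)$. Green's formula gives, for every solution $\phi$,
\[
\frac{d}{dt}\int_{|x-y|<r(t)}\eta\phi\,dx-\hat q[\phi](y)=\oint\eta\phi\,(\dot r+\kappa\,\partial_nP)\,dS .
\]
If the boundary moves with the liquid, the right side vanishes, and integration in time gives (\ref{mv}). These are Richardson's conservation laws, in the form used in \cite{LY}. Conversely, suppose that (\ref{mv}) holds with $\hat Q$ smooth in $r$, and take $\hat q=d\hat Q/dt$. Boundary values of solutions are dense, as one sees by solving Dirichlet problems in slightly larger balls. Hence $\dot r=-\kappa\,\partial_nP$.

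We now put (\ref{mv}) in algebraic form. The product $x\cdot y$ is extended bilinearly to $\C^d$, and $x^2=x\cdot x$. Put
\[
C=\{\xi\in\C^d:\xi^2=0\},\qquad R=\bigoplus_nR_n=\C[\xi]/(\xi^2).
\]
A \emph{null line} is a complex line with direction in $C$. Since $d\ge3$, the cone $C$ is irreducible and $R$ has no zero divisors.

Given $L=\Delta+b\cdot\nabla+c$, write $S\equiv S_1$ if $S-S_1=AL$ for some differential operator $A$. Division by $L$ replaces any $S$ by a unique equivalent \emph{reduced} operator, of order at most one in $\partial_1$, and does not raise the total order. We denote the order of the reduced operator by $\ord S$. Its principal symbol, a function of $x$ with values in $R_{\ord S}$, is called the \emph{symbol} of $S$. It is not identically zero unless $S\equiv0$. Suppose that $\ord S\le n$, and that $s$ is the part of degree $n$. From $\Delta S\equiv[\Delta,S]-S(b\cdot\nabla+c)$ we get
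\begin{equation}\label{sym}
\ord\Delta^jS\le n+j,\quad\mbox{with part of degree $n+j$ equal to }(2Y)^js,
\end{equation}
where $Y=\xi\cdot\nabla_x-\frac12\,b\cdot\xi$.

For a bounded nonempty open set $\Omega$ put $P_k(\xi)=\int_\Omega(\xi\cdot x)^kdx$.

\begin{lemma}\label{jets}
Let $\eta=1$. Suppose that an identity (\ref{mv}) of order $N$ holds with the ball replaced by $y+r\Omega$, for all small $r$. Then $a_y$ divides $P_k$ for $k>N$. If $\cL$ is a function times $L$, the reduced form of every $P_k(\partial)$ has no terms of order above $N$ at $y$.
\end{lemma}

\begin{proof}
Let $\mathcal H_j$ be the space of homogeneous polynomials of degree $j$ annihilated by $a_y(\partial)$. The leading Taylor terms at $y$ of local solutions form subspaces $\mathcal H_j'\subset\mathcal H_j$. The $n$-jets of local solutions form a space of dimension $\sum_{j\le n}\dim\mathcal H_j'$. After the substitution $x=y+\epsilon z$, the operator $\epsilon^2\cL$ tends to $a_y(\partial_z)$ on the unit ball. By Schauder theory, the solution of its Dirichlet problem with data $h\in\bigoplus_{j\le n}\mathcal H_j$ exists for small $\epsilon$ and tends to $h$ in $C^n$. Counting dimensions gives $\mathcal H'_j=\mathcal H_j$. In particular, if $a_y(\xi)=0$, there is a local solution
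\begin{equation}\label{lead}
\phi=(\xi\cdot(x-y))^n+O(|x-y|^{n+1}).
\end{equation}
For $n>N$ its integrals over $y+r\Omega$ vanish. Expanding in $r$, we get $P_k(\partial)\phi(y)=0$ for all $k$. The case $k=n$ shows that $P_n$ vanishes where $a_y$ does, and $a_y$ is irreducible. Finally, if the reduced form of $P_k(\partial)$ had order $n>N$ at $y$, applying it to (\ref{lead}) would show that its top part vanishes on $C$. This is impossible for a reduced operator.
\end{proof}

For the unit ball, $P_{2k}$ is a nonzero multiple of $(\xi^2)^k$. So the mean value property with $\eta=1$ implies that $\cL$ is a function times some $L$, and that
\begin{equation}\label{bounded}
\ord\Delta^k\le N\qquad\mbox{for all }k\ge0 .
\end{equation}

In the other direction, let $H=\Delta+\lambda$, and suppose that $H^Kf=0$ near a closed ball of centre $y$ and radius $r$. The average of $f$ over the ball is then
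\begin{equation}\label{piz}
\sum_{j<K}\frac{\Phi_r^{(j)}(-\lambda)}{j!}\,H^jf(y),\qquad
\Phi_r(E)=\sum_{k\ge0}\frac{\Gamma(1+d/2)\,(r^2E/4)^k}{k!\,\Gamma(k+1+d/2)} .
\end{equation}
For small $r$ this is Pizzetti's series $\Phi_r(\Delta)f(y)$ for the analytic function $f$, rewritten with $\Delta=H-\lambda$. Both the average and the sum are analytic in $r$, so the formula holds for the given radius.

\section{The Main Result}\label{s3}

The first new example can be checked by hand. Take
\[
\alpha(x)=\alpha_0+\vec\alpha\cdot x+\alpha_\infty x^2
\]
and consider, where $\alpha\neq0$, the equation
\begin{equation}\label{ex}
\alpha\,\Delta\phi-2\nabla\alpha\cdot\nabla\phi-2(d-4)\alpha_\infty\phi=0 .
\end{equation}
Applying $\Delta$ gives $\alpha\,\Delta^2\phi=0$. By (\ref{piz}) the average of $\phi$ equals $\phi+r^2\Delta\phi/(2d+4)$ at the centre, and (\ref{ex}) turns this into an expression of first order. For $\alpha=x_1$ we recover the identity in \cite[Section 6]{LY}. For $\alpha=1+x^2$ and $d=4$ we find that the solutions of $\nabla\cdot(1+x^2)^{-2}\nabla\phi=0$ have the average
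\[
\phi(y)+\frac{r^2\,y\cdot\nabla\phi(y)}{3(1+y^2)} .
\]
This equation is gauge equivalent to $\Delta\psi+8(1+x^2)^{-2}\psi=0$. The potential is a gauge invariant, and its poles lie on a complex sphere. So the conjectured list is incomplete.

To describe the full list, let $V\cong\C^{d+2}$ be the space of all polynomials $\alpha$ as above, with the nondegenerate form
\[
(\alpha,\beta)=\vec\alpha\cdot\vec\beta-2\alpha_0\beta_\infty-2\alpha_\infty\beta_0 .
\]
Define $X(x)\in V$ by $(\beta,X(x))=\beta(x)$ for all $\beta$. The multiples of these vectors are dense in the light cone $(X,X)=0$. If $(\alpha,\alpha)\ne0$, the \emph{wall} $\alpha(x)=0$ is a smooth complex sphere or a non-isotropic hyperplane, and $(\nabla\alpha)^2=(\alpha,\alpha)$ on it.

A \emph{configuration} is a finite, possibly empty, set $\A\subset V$ of pairwise non-proportional vectors with $(\alpha,\alpha)\neq0$ and integer multiplicities $m_\alpha\ge1$. Put $g_\alpha=m_\alpha(m_\alpha+1)(\alpha,\alpha)$ and
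\[
u_\A(x)=\sum_{\alpha\in\A}\frac{g_\alpha}{\alpha(x)^2},\qquad
\zeta_\A(x)=\prod_{\alpha\in\A}\alpha(x)^{m_\alpha},\qquad M=\sum_{\alpha\in\A}m_\alpha .
\]
Thus $u_\A$ is the Calogero--Moser potential of $\A$ in $d+2$ variables, evaluated at $X(x)$. Following \cite{CFV}, we call $\A$ a \emph{locus configuration} if for every $\alpha\in\A$
\begin{equation}\label{locus}
F_j(X):=\sum_{\beta\ne\alpha}\frac{g_\beta(\alpha,\beta)^{2j-1}}{(\beta,X)^{2j+1}}=0
\quad\mbox{on }\alpha^\perp\subset V,\qquad j=1,\dots,m_\alpha .
\end{equation}
We call the pair $(\A,\lambda)$, $\lambda\in\C$, \emph{admissible} if $\A$ is a locus configuration and either $\lambda=0$ or all the walls are hyperplanes.

For a polynomial $w$, let $\nu(w)$ be its degree along a generic null line. This is also the least degree of a polynomial $W$ with $w=W(x,x^2)$. Indeed, if $W$ has degree $n$ and top part $W_n$, the coefficient of $\tau^n$ in $w(x+\tau\xi)$ is $W_n(\xi,2x\cdot\xi)$. It vanishes identically for $\xi\in C$ only if $W_n$ is divisible by $\xi^2$, and then the degree of $W$ can be lowered.

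\begin{theorem}\label{main}
For $d\ge3$ the following are equivalent.
\begin{enumerate}
\item[(a)] $(\cL,\eta)$ has the mean value property of some finite order.
\item[(b)] There are $\lambda$ and $K$ such that $(\Delta+\lambda)^K(\eta\phi)=0$ for all local solutions of $\cL\phi=0$.
\item[(c)] There are an admissible pair $(\A,\lambda)$, a polynomial $w$ divisible by $\zeta_\A$, and a function $g$, with $g$ and $w$ nowhere zero in $D$, such that
\[
\cL=g\circ\bigl(\Delta+\lambda-u_\A\bigr)\circ\frac{\eta}{w}.
\]
\end{enumerate}
In this case (\ref{mv}) holds on every closed ball in $D$, and its least possible order is $\nu(w)=M+\nu(w/\zeta_\A)$.
\end{theorem}

Part of the proof is a classification of rational Darboux transformations at one energy level.

\begin{theorem}\label{darboux}
Let $d\ge3$, let $u$ be a rational function, and put $H=\Delta+\lambda$, $L=H-u$. There are operators $S\not\equiv0$ and $S'$ with rational coefficients such that
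\begin{equation}\label{int}
HS=S'L
\end{equation}
if and only if $u=u_\A$ for an admissible pair $(\A,\lambda)$.
\end{theorem}

To return to porous media, write $\nabla\cdot\kappa\eta\nabla=\psi_0(\Delta-\Delta\psi_0/\psi_0)\psi_0$ with $\psi_0=\sqrt{\kappa\eta}$, and compare with (c).

\begin{corollary}
For $d\ge3$, the media in which a ball can grow from a multipole of bounded order at every point are exactly
\[
\eta=w\psi_0,\qquad \kappa=\psi_0/w,
\]
where $w>0$ is as in Theorem \ref{main} and $\psi_0$ is a positive solution of $(\Delta+\lambda-u_\A)\psi_0=0$.
\end{corollary}

Finite reflection groups give many examples. The polynomials
\[
x_1,\ \dots,\ x_d,\qquad \tfrac12(1-x^2),\qquad \tfrac i2(1+x^2)
\]
form an orthonormal basis of $V$. The positive roots of any finite reflection group acting in their real span, with invariant multiplicities, satisfy (\ref{locus}) by symmetry. The potential is real if the last basis vector is orthogonal to all roots or is proportional to a root. Thus $F_4$ and $H_4$ give real equations in $\R^3$, and $E_8$ gives real equations in $\R^6$. A configuration of hyperplanes is orthogonal to the isotropic vector $1\in V$, whereas a root system of rank $d+1$ or $d+2$ is orthogonal to no nonzero isotropic vector. These examples therefore cannot be reduced to hyperplanes even by a complex conformal map.

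\section{Locus configurations and local solutions}\label{s4}

In this section $H=\Delta+\lambda$ and $L=H-u_\A$, where $\A$ is a configuration, and $\lambda=0$ unless all the walls are hyperplanes. We first interpret the locus equations and then prove that they are sufficient.

Complex Euclidean motions act on $V$ by isometries. So does the inversion $x=z/\rho$, $\rho=z^2$, through $\beta(x)=\tilde\beta(z)/\rho$, where $\tilde\beta$ is $\beta$ with $\beta_0$ and $\beta_\infty$ interchanged. Kelvin's identities read
\begin{equation}\label{kelvin}
\Delta_x^k=\rho^{k+d/2}\Delta_z^k\,\rho^{k-d/2},\qquad
\Delta_x-u_\A=\rho^{1+d/2}(\Delta_z-u_{\tilde\A})\,\rho^{1-d/2}.
\end{equation}
Inversion at a point of a spherical wall makes that wall flat. Thus, for any given $\alpha\in\A$, we can pass to \emph{adapted coordinates} $(t,x')$ in which $\alpha=t$, while $H$ and $L$ keep their form. Relations (\ref{locus}) and (\ref{int}) are preserved. Symbols transform as functions of a null covector, up to a nonvanishing factor.

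We work near a generic point of $t=0$, with formal Laurent series in $t$ whose coefficients are holomorphic in $x'$. With $m=m_\alpha$,
\[
L=\partial_t^2-\frac{m(m+1)}{t^2}+\Delta'+\lambda-\sum_{l\ge0}c_l(x')t^l .
\]
Look for solutions $\Pi f=\sum_{i\ge0}t^{\mu+i}\Pi_if(x')$, where the $\Pi_i$ are differential operators in $x'$ and $\Pi_0=1$. Then $\mu=m+1$ or $\mu=-m$, and
\begin{equation}\label{rec}
i(1-2\mu-i)\Pi_i=G_i:=(\Delta'+\lambda)\Pi_{i-2}-\sum_{l=0}^{i-2}c_l\Pi_{i-2-l}.
\end{equation}
The order of $\Pi_i$ is at most $i$. For $\mu=m+1$ the recursion defines a series $\Pi^+$. For $\mu=-m$ it meets the obstruction $\Theta=G_{2m+1}$. If $\Theta=0$, we set $\Pi_{2m+1}=0$ and obtain a second series $\Pi^-$.

\begin{lemma}\label{obstr}
Equations (\ref{locus}) hold at $\alpha$ if and only if $\Theta=0$.
\end{lemma}

\begin{proof}
We show that both conditions are equivalent to
\begin{equation}\label{odd}
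c_1=c_3=\dots=c_{2m-1}=0 .
\end{equation}
Take $\mu=-m$, so that the factor on the left of (\ref{rec}) is positive for $1\le i\le2m$. If (\ref{odd}) holds, then $G_i=0$ for odd $i\le2m+1$. Otherwise let $c_{2q-1}$, $q\le m$, be the first nonzero odd coefficient. For $j\le m$, the principal part of $\Pi_{2j}$ is a positive multiple of $(\Delta')^j$. Also $\Pi_i=0$ for odd $i<2q+1$. By induction on $j=q,\dots,m$, the principal part of $G_{2j+1}$ is a negative multiple of $c_{2q-1}(\Delta')^{j-q}$. Indeed, only $\Delta'\Pi_{2j-1}$ and $-c_{2q-1}\Pi_{2j-2q}$ contribute to it, and they have the same sign. Hence $\Theta\neq0$.

Next, $\beta(t,x')=(\beta,X(0,x')+t^2Z)+(\alpha,\beta)t$, where $Z=-\frac12\in V$. Both $X(0,x')$ and $Z$ lie in $\alpha^\perp$. The odd part of $u_\A$ in $t$ is therefore
\[
-\sum_{j\ge1}2j\,t^{2j-1}F_j\bigl(X(0,x')+t^2Z\bigr).
\]
If $F_1,\dots,F_{j-1}$ vanish on $\alpha^\perp$, then $c_{2j-1}=-2jF_j(X(0,x'))$. It remains to see that $F_j$ vanishes on $\alpha^\perp$ as soon as it vanishes on the light cone of $\alpha^\perp$.

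For this it suffices that the functions $\ell^{-2j-1}$, for pairwise non-proportional linear forms $\ell$, are linearly independent on that cone. Since $\dim\alpha^\perp\ge4$, each section $\ell=0$ is irreducible, unless $d=3$ and the section is tangent. An irreducible section is a pole of only one of the functions, so these functions can be discarded. In the remaining case identify the cone with the tensors $p\otimes p'\in\C^2\otimes\C^2$. The tangent forms are products $\ell'(p)\ell''(p')$, and tensor products of independent functions are independent.
\end{proof}

\begin{lemma}\label{model}
Let $S\not\equiv0$ have meromorphic coefficients near a generic point of $t=0$.
\begin{enumerate}
\item[(i)] $S\Pi^+\neq0$.
\item[(ii)] If $\Theta=0$ and neither $S\Pi^+$ nor $S\Pi^-$ contains negative powers of $t$, then the symbol of $S$ has no pole on $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
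We may assume that $S$ is reduced with respect to $\partial_t$, and has order $n$. Give $t$ weight $-1$, all derivatives weight $1$, and functions of $x'$ weight $0$. Let $\omega$ be the highest weight in $S$. Keep the terms of this weight and replace $\partial_{x'}$ by a parameter $\xi'$. This gives
\[
\bar S=\sum_{j\le J}t^{j-\omega}s_j(x';\partial_t,\xi'),\qquad s_J\neq0,\quad J\le n,
\]
where $s_j$ is homogeneous of degree $j$ in $(\partial_t,\xi')$ and at most linear in $\partial_t$. By (\ref{rec}), the parts of $\Pi^\pm$ of highest weight $-\mu$ are the two Frobenius solutions $y_\pm$ of
\[
\partial_t^2y=\Bigl(\theta^2+\frac{m(m+1)}{t^2}\Bigr)y,\qquad \theta^2=-\xi'^2 .
\]
The part of $S\Pi^\pm$ of weight $\omega-\mu$ is $\bar Sy_\pm$.

For $\theta\neq0$, the same equation has the basis of solutions $e^{\pm\theta t}\chi(\pm\theta t)$, where $\chi(v)=\sum_{j=0}^m\frac{(m+j)!}{j!(m-j)!}(-2v)^{-j}$. Applying $\bar S$ to them gives $e^{\pm\theta t}$ times Laurent polynomials in $t$ with highest terms $s_J(x';\pm\theta,\xi')\,t^{J-\omega}$. Since $C$ is irreducible, both terms are nonzero for generic $x',\xi'$. So $\bar S$ is injective on solutions, which proves (i).

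In case (ii), $\bar S$ maps all solutions to functions regular at $t=0$. Hence $J-\omega\ge0$, and so $\omega\le n$. A term of $S$ of order $n$ that contains $t^i$ has weight $n-i\le n$. Therefore $i\ge0$.
\end{proof}

\begin{lemma}\label{suff}
If $(\A,\lambda)$ is admissible, then $H^{M+1}\circ\zeta_\A\equiv0$.
\end{lemma}

\begin{proof}
Put $S=H^{M+1}\zeta_\A$. Suppose that $S\not\equiv0$, and let $s(x,\xi)$ be its symbol. At each wall $\Theta=0$ by Lemma \ref{obstr}, and $\zeta_\A\Pi^\pm$ has no negative powers. Hence neither has $S\Pi^\pm$. By Lemma \ref{model}, $s$ has no poles on the walls. It has no other poles, so it is a polynomial in $x$. We obtain a contradiction by showing that it decays.

Suppose that all the walls are hyperplanes. Put $S_0=\zeta_\A$ and
\[
S_{j+1}=HS_j-S_jL=[\Delta,S_j]+S_j\circ u_\A .
\]
Then $S_j\equiv H^j\zeta_\A$, and the coefficients of $S_j$ are rational functions of degree at most $M-j$. Reduction does not raise this bound. So $s$ has negative degree in $x$, which is impossible.

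Suppose that $\lambda=0$. By (\ref{kelvin}), $S=\rho^{M+1+d/2}\tilde S\rho^{1-d/2}$, where $\tilde S=\Delta_z^{M+1}\zeta_{\tilde\A}$. Therefore
\[
s(x,\xi)=\rho^{M+2}\,\tilde s(z,\tilde\xi),\qquad \tilde\xi=x^2\xi-2(x\cdot\xi)x .
\]
Here $\tilde s$ is also a polynomial, because $\tilde\A$ is a locus configuration. Replace $x$ by $x+\tau\xi$, with $\xi\in C$ and $x\cdot\xi\neq0$, and let $\tau\to\infty$. Then $\tilde\xi$ is constant, $z\to\xi/(2x\cdot\xi)$ and $\rho\to0$. So the polynomial $s(x+\tau\xi,\xi)$ in $\tau$ tends to zero. This forces $s=0$.
\end{proof}

The last operator $H^j\zeta_\A$ that is not equivalent to zero satisfies (\ref{int}). This proves the ``if'' part of Theorem \ref{darboux}.

Moreover, (\ref{sym}) and Lemma \ref{suff} give $\ord H^j\zeta_\A\le M$ for all $j$. For $\beta\in V$ we have
\[
H^j\beta=\beta H^j+j(2\nabla\beta\cdot\nabla+2d\beta_\infty)H^{j-1}+4j(j-1)\beta_\infty(H-\lambda)H^{j-2}.
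\]
Hence replacing $S$ by $\beta S$ preserves the property that $H^jS\equiv0$ for large $j$, and raises $\sup_j\ord H^jS$ by at most one. The polynomial $w/\zeta_\A$ is a sum of products of at most $\nu(w/\zeta_\A)$ elements of $V$. It follows that
\[
H^Kw\equiv0\ \mbox{ for some }K,\qquad \ord H^jw\le\nu(w)\ \mbox{ for all }j .
\]
This proves (c)$\Rightarrow$(b) in Theorem \ref{main}. Formula (\ref{piz}) gives (b)$\Rightarrow$(a). Under (c) it gives an identity of order at most $\nu(w)$ on every closed ball in $D$, with coefficients smooth in $r$.

\section{Proof of the main result}\label{s5}

We need two general facts. The first is the usual argument for systems of finite type.

\begin{lemma}\label{finite}
The smooth functions $s:D\to R_n$ with $Y^js=0$ form a finite-dimensional space. If $b=0$, they are polynomials.
\end{lemma}

\begin{proof}
For $\theta\in\C^d$, let $B(\theta)$ be the matrix of multiplication by $(\xi\cdot\theta)^j$ from $R_n$ to $R_{n+j}$. It is injective for $\theta\neq0$. By the Nullstellensatz, all monomials $\theta^\gamma$ of some large degree $l$ lie in the ideal of its maximal minors. By Cramer's rule, $\theta^\gamma I=B_\gamma(\theta)B(\theta)$, with $B_\gamma$ homogeneous of degree $l-j$. Thus $\partial^\gamma s=B_\gamma(\partial)(\xi\cdot\nabla)^js$. If $b=0$, all derivatives of order $l$ vanish. In general they are linear combinations of lower derivatives, so $s$ is determined by a finite jet at one point.
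\end{proof}

The second is a form of the zero-residue lemma of \cite{BV}.

\begin{lemma}\label{res}
Let $\Gamma$ be $C$ or $\C^d$. Let a rational function $f$ have a pole of order $e\ge1$ along the zero set $\Sigma$ of an irreducible polynomial $\pi$. Suppose that $f(x+\tau\xi)$ has zero residue at $\tau=0$ for generic $(x,\xi)\in\Sigma\times\Gamma$. Then $e\ge2$, and at a generic point of $\Sigma$ the Hessian form of $\pi$ vanishes on all $\xi\in\Gamma$ tangent to $\Sigma$.
\end{lemma}

\begin{proof}
Write $f=f_0/\pi^e$ and $\pi(x+\tau\xi)=A\tau+B\tau^2+\cdots$. The residue times $A^{2e-1}$ is a polynomial in $\xi$, congruent modulo $A$ to $\binom{-e}{e-1}f_0(x)B^{e-1}$. It vanishes on $\Gamma$. Now take $\xi\in\Gamma$ with $A=0$.
\end{proof}

\subsection*{Necessity in Theorem \ref{darboux}}

Take $S$ reduced, of order $n$. Then $S'$ has the same principal symbol as $S$. Transposing (\ref{int}) gives $LT=T'H$, where $T$ and $T'$ have a common principal symbol that is nonzero on $C$. Write $Te^{k\cdot x}=P(x,k)e^{k\cdot x}$, and define $P'$ in the same way. Then
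\begin{equation}\label{P}
(\Delta+2k\cdot\nabla-u)P=(k^2+\lambda)(P'-P),
\end{equation}
and $P'-P$ has degree less than $n$ in $k$. Let $P_{[j]}$ be the part of $P$ of degree $j$ in $k$.

\emph{Step 1: the poles.} For $k\in C$, the terms of degree $n+1$ and $n$ in (\ref{P}) give
\[
k\cdot\nabla P_{[n]}=0,\qquad u=\frac{\Delta P_{[n]}}{P_{[n]}}+2k\cdot\nabla\frac{P_{[n-1]}}{P_{[n]}} .
\]
Both $P_{[n]}$ and $\Delta P_{[n]}$ are constant along the lines $x+\tau k$. So $u$ has no residues along generic null lines, and Lemma \ref{res} applies with $\Gamma=C$ to each polar component $\Sigma=\{\pi=0\}$ of $u$. In particular, the pole has order at least two.

The polynomial $k^2+\lambda$ is irreducible. It does not divide $P$, because $k^2$ does not divide $P_{[n]}$. So for generic $k$ with $k^2=-\lambda$ we have a nonzero meromorphic solution $\psi=Pe^{k\cdot x}$ of $L\psi=0$. If $\psi$ has order $\mu\in\mathbb Z$ along $\Sigma$, then
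\[
u-\lambda=\frac{\Delta\psi}{\psi}=\mu(\mu-1)\frac{(\nabla\pi)^2}{\pi^2}+O\Bigl(\frac1\pi\Bigr).
\]
Hence the pole is double, $(\nabla\pi)^2$ does not vanish identically on $\Sigma$, and $\mu(\mu-1)=m(m+1)$ for an integer $m\ge1$.

A generic tangent space of $\Sigma$ is thus nondegenerate, and it has dimension at least two. By Lemma \ref{res} the second fundamental form vanishes on its null vectors, so it is proportional to the metric. A local unit normal $\mathbf n$ then satisfies $d\mathbf n=h\,dx$ on $\Sigma$. Differentiating shows that $h$ is constant, and hence so is $\mathbf n-hx$. Therefore $\Sigma$ is a sphere or a non-isotropic hyperplane.

These walls and the numbers $m$ form a configuration $\A$, and $u-u_\A$ has at most simple poles. Every $\alpha\in V$ is affine along null lines, so $u_\A$ has no residues along them. By Lemma \ref{res}, $u-u_\A$ is a polynomial. But $u=(\Delta P+2k\cdot\nabla P)/P$ for $k$ as above, so $u$ has negative degree in $x$. Hence $u=u_\A$.

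\emph{Step 2: there are no spheres if $\lambda\neq0$.} Suppose that there are. Expand at infinity in rational functions homogeneous in $x$:
\[
u=\sum_{l\ge2}u_{-l},\qquad P=\sum_{j\ge0}P^{(j)},\qquad \deg P^{(j)}=\deg P^{(0)}-j .
\]
Here $k$ is a generic point of $k^2=-\lambda$. The terms of $u$ that belong to hyperplanes contribute no poles on the cone $x^2=0$. The terms that belong to spheres have a nonzero sum. Its highest component has negative degree and has a power of $x^2$ as denominator, so it does have a pole on the cone. Let $u_{-i}$ be the first component of $u$ with such a pole.

Equation (\ref{P}) gives
\[
2k\cdot\nabla P^{(j)}=-\Delta P^{(j-1)}+\sum_{l=2}^{j+1}u_{-l}P^{(j+1-l)},\qquad P^{(-1)}=0 .
\]
The field $k\cdot\nabla$ is generically transversal to the cone. Since it annihilates $P^{(0)}$, that function has neither a zero nor a pole along the cone. Since it raises the order of a pole, induction shows that $P^{(j)}$ has no pole there for $j\le i-2$. The case $j=i-1$ then shows that
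\[
u_{-i}-2k\cdot\nabla\bigl(P^{(i-1)}/P^{(0)}\bigr)
\]
has no pole on the cone. So $u_{-i}$ has zero residue there in the direction $k$. As $\lambda\neq0$, the multiples of these $k$ are dense in $\C^d$. Lemma \ref{res} with $\Gamma=\C^d$ and $\pi=x^2$ now says that $\xi^2=0$ on a whole hyperplane. This is false for $d\ge3$.

\emph{Step 3: the locus equations.} We may now use adapted coordinates at any wall. Given $f(x')$, put $f_1=-\Theta f/(2m+1)$. There is a formal solution
\[
\psi=(t^{-m}f+\cdots)+\log t\cdot\Pi^+f_1 .
\]
Indeed, $L(\log t\cdot\Pi^+f_1)=(2m+1)t^{m-1}f_1+\cdots$ cancels the obstruction, after which the recursion continues.

Write $S\psi=h_1+h_2\log t$, where $h_2=S\Pi^+f_1$. By (\ref{int}),
\[
Hh_2=0,\qquad Hh_1=-(2t^{-1}\partial_t-t^{-2})h_2 .
\]
If $h_2\neq0$, the first equation shows that it starts with $t^0$ or $t^1$. Then $Hh_1$ has a pole of order two or one. But $H$ applied to a Laurent series gives either no pole or a pole of order at least three. So $h_2=0$ for all $f$, that is, $S\Pi^+\Theta=0$.

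Differential operators with holomorphic coefficients have no zero divisors. Hence Lemma \ref{model}(i) gives $\Theta=0$, and Lemma \ref{obstr} gives (\ref{locus}). This proves Theorem \ref{darboux}.

\subsection*{The implication (a)$\Rightarrow$(c)}

By Section \ref{s2} we may assume that $\eta=1$ and $\cL=L=\Delta+b\cdot\nabla+c$. We use only the bound (\ref{bounded}).

\emph{Step 1: analyticity.} Consider the classes of operators $S$ with $\ord\Delta^kS\le N$ for all $k\ge0$. They form a vector space that contains $1$ and is stable under left multiplication by $\Delta$. By (\ref{sym}), the symbol of an element of order $n$ satisfies $Y^{N-n+1}s=0$. So the space is finite-dimensional by Lemma \ref{finite}. Hence
\[
p(\Delta)\equiv0
\]
for some nonconstant polynomial $p$. All solutions of $L\phi=0$ are therefore real analytic. By the proof of Lemma \ref{jets}, near any point there are $d+1$ solutions with independent $1$-jets. Solving the equations $L\phi=0$ for $b$ and $c$ shows that these are analytic too.

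\emph{Step 2: $b$ is rational.} Extend $b$ to a small complex neighbourhood of a point of $D$. For $\xi\in C$ put
\[
F(\tau;x,\xi)=\exp\Bigl(-\frac12\int_0^\tau b(x+\sigma\xi)\cdot\xi\,d\sigma\Bigr)=\sum_{k\ge0}\frac{\tau^k}{k!}\,Y^k1 .
\]
By (\ref{sym}) and (\ref{bounded}), $Y^{N+1}1=0$. So $F$ is a polynomial in $\tau$.

Consider functions $f(x,\xi)$ that are holomorphic in $x$ and polynomial in $\xi\in C$. Call $f$ \emph{good} if $f(x+\tau\xi,\xi)=G/F^l$ for some $l$, where $G$ is a polynomial in $\tau$ whose coefficients are such functions. The function $b\cdot\xi$ is good, since $b(x+\tau\xi)\cdot\xi=-2\partial_\tau F/F$. The vector fields $J_{ij}=\xi_i\partial_{\xi_j}-\xi_j\partial_{\xi_i}$ are tangent to $C$. They preserve good functions, because
\[
(J_{ij}f)(x+\tau\xi,\xi)=\bigl[J_{ij}-\tau(\xi_i\partial_{x_j}-\xi_j\partial_{x_i})\bigr]\bigl(f(x+\tau\xi,\xi)\bigr).
\]
For distinct $i,j,k$ we have $J_{ki}J_{ij}(b\cdot\xi)=\xi_kb_j$. So every $b_j$ is rational along each null line whose direction has no zero coordinate. Such directions contain a basis of $\C^d$. A function that is holomorphic in a polydisc and rational in each variable separately is rational, by the Hurwitz--Weierstrass theorem \cite[Chapter IX]{BM}. Hence $b$ is rational.

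\emph{Step 3: $b$ is a gradient.} Let $s$ be the last nonzero term of the sequence $Y^k1$. It is rational in $x$, and $Ys=0$. Choose a rational function $w(x)$ such that the coordinates of $s_0=ws$, in a basis of $R$, are polynomials in $x$ without a common factor. Then
\[
\xi\cdot\nabla s_0=(\mathbf b\cdot\xi)\,s_0,\qquad \mathbf b=\tfrac12b+\nabla w/w .
\]
Suppose that $\mathbf b$ has a pole along an irreducible hypersurface. Taking leading coefficients at a generic point of it, we would find two nonzero elements of $R$ with product zero. So $\mathbf b$ is a polynomial. Comparing degrees in $x$ gives $\mathbf b=0$.

Thus $b=-2\nabla w/w$. Since $b$ is regular in $D$, the function $w$ has neither zeros nor poles there. We obtain
\[
L=w\circ(\Delta+v)\circ w^{-1}
\]
with $v$ analytic. From now on $\equiv$ and $\ord$ refer to the operator $\Delta+v$. Then $p(\Delta)w\equiv0$ and $\ord\Delta^kw\le N$ for all $k$.

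\emph{Step 4: $w$ is a polynomial and $v$ is rational.} Let $\mathcal E$ be the space of classes $S$ such that $q(\Delta)S\equiv0$ for some polynomial $q\neq0$. It is stable under left multiplication by $\partial_i$. It is also stable under left multiplication by $x_i$, because
\[
q(\Delta)^2x_i=\bigl(x_iq(\Delta)+4\partial_iq'(\Delta)\bigr)q(\Delta).
\]
If a function $f$ belongs to $\mathcal E$, then (\ref{sym}) gives $(\xi\cdot\nabla)^{\deg q}f=0$ on $C$. So $f$ is a polynomial by Lemma \ref{finite}. In particular $w$ is a polynomial. Therefore $\mathcal E$ also contains
\[
\Bigl(w\Delta-2\sum_i(\partial_iw)\partial_i\Bigr)\circ w\equiv w(\Delta w)-2(\nabla w)^2-w^2v .
\]
The right side is a function, hence a polynomial. So $v$ is rational.

\emph{Step 5: identification.} Apply the linear factors of $p(\Delta)$ to the operator $w$ one at a time. At some stage we reach $S\not\equiv0$, with polynomial coefficients, such that $(\Delta+\lambda)S\equiv0$. Division by $\Delta+v$ gives (\ref{int}) with rational coefficients. By Theorem \ref{darboux}, $v=\lambda-u_\A$ for an admissible pair.

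At the wall of $\alpha\in\A$, the formal solution $\psi=\Pi^-1$ has a pole of order exactly $m_\alpha$, and $p(\Delta)(w\psi)=0$. The wall is not characteristic for $p(\Delta)$, so this operator raises the order of any pole along it. Hence $w\psi$ has no pole, and $\alpha^{m_\alpha}$ divides $w$. This proves (c).

Finally, $\ord\Delta^{N+1}w\le N$ and (\ref{sym}) give $(\xi\cdot\nabla)^{N+1}w=0$ on $C$. That is, $\nu(w)\le N$. The first-order terms of the equation determine $w$ up to a constant factor. Together with the upper bound of Section \ref{s4}, this shows that the least order is $\nu(w)$. Theorem \ref{main} is proved.

\section{Generalization to Other Domains}

In \cite{LY} the fronts may be arbitrary polynomial curves. One might hope that in higher dimensions some other shape would admit more equations than the ball does. It does not.

\begin{theorem}\label{shape}
Let $d\ge3$, and let $\Omega$ be any bounded nonempty open set. Suppose that an identity (\ref{mv}) of order $N$ holds with the ball replaced by $y+r\Omega$, for every $y\in D$ and all small $r$. Then, after a real linear change of coordinates, $(\cL,\eta)$ has the form (c) with $\nu(w)\le N$.
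\end{theorem}

\begin{proof}
Let $\eta=1$. For even $k$ the polynomial $P_k$ is nonzero. By Lemma \ref{jets}, every $a_y$ is proportional to one of the finitely many quadratic factors of a fixed $P_k$. By continuity it is the same factor for all $y$. Choose coordinates in which this factor is $\xi^2$. Then $\cL$ is a function times $L$, and $\ord P_k(\partial)\le N$ for all $k$.

Write $P_{2j}=\tilde P\cdot(\xi^2)^e$, where $\tilde P$ is nonzero in $R$. If $\Delta^e\equiv0$, then $\Delta^j\equiv0$. Otherwise, since $R$ has no zero divisors,
\[
2(j-e)+\ord\Delta^e=\ord P_{2j}(\partial)\le N .
\]
By (\ref{sym}), $\ord\Delta^j\le(j-e)+\ord\Delta^e\le N$. So (\ref{bounded}) holds, and Section \ref{s5} applies.
\end{proof}

For analytic data, a uniform bound on the order need not be assumed. Suppose that $\cL$ and $\eta$ are analytic, and that every small ball carries an identity of some finite order. Put $\eta=1$, and fix a ball $B\subset D$. For each $y\in B$, uncountably many radii share one order $N(y)$. Let $\phi$ be a solution in $B$ whose $N(y)$-jet at $y$ vanishes. Its integral over $|x-y|<r$ is analytic in $r$, so it vanishes for all small $r$.

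By the Lax--Malgrange theorem \cite{M}, solutions in $B$ are dense in the $C^\infty$ topology among solutions in any smaller ball. So they realize all finite jets of local solutions, and the conclusion of Lemma \ref{jets} holds at $y$ with the bound $N(y)$. The set of points at which a given bound holds is closed. By Baire's theorem, (\ref{bounded}) holds on an open set, and by analyticity it holds on $D$. Thus (c) holds in this case as well.

\section{Conclusion, Relation to Hadamard's Problem}

For $d\ge3$, a finite mean value formula forces a smooth elliptic equation to be a Calogero--Moser equation, up to gauge. When all the walls are hyperplanes, (\ref{locus}) becomes the system of affine locus equations of \cite{CFV}. These are the operators expected in \cite{LY}, and they admit any constant shift $\lambda$. All the remaining solutions have a spherical wall and exist only at $\lambda=0$.

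This also makes precise the relation with Huygens' principle suggested in \cite{LY}. By \cite{CFV}, every locus configuration gives a time-independent potential for which the wave equation satisfies Huygens' principle in all sufficiently large odd space dimensions. These are the only such potentials with rational Hadamard coefficients. Within that class, the mean value problem in $d$ variables therefore corresponds to Hadamard's problem for homogeneous potentials in $d+2$ variables. We have not treated Hadamard's problem without the rationality assumption, nor the separate algebraic task of listing all solutions of (\ref{locus}).

The restriction $d\ge3$ is necessary. In the plane, let $p(z)$ be a nonconstant holomorphic polynomial. Where $p'$ and $\mathrm{Re}\,p$ do not vanish, the equation $\nabla\cdot(\mathrm{Re}\,p)^{-2}\nabla\phi=0$ is a conformal image of $\nabla\cdot x_1^{-2}\nabla\phi=0$. By \cite[Section 4]{LY}, its local solutions are sums of functions $(\mathrm{Re}\,p)f'/p'-f$, with $f$ holomorphic, and their conjugates. They are polyharmonic of bounded order, so they satisfy (\ref{mv}). Yet for $p=z^2+1$ the potential has a pole on a hyperbola. The planar classification problem of \cite{LY} is not addressed here.

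\end{document}
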